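\documentclass[12pt, a4paper]{amsart}
\usepackage[left=3cm,top=3.5cm,right=3cm]{geometry}
\usepackage{amssymb, parskip, hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sech}{sech}
\newcommand{\HH}{\mathbb H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Sharp fundamental gap estimates for convex domains in $\mathbb H^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the first two Dirichlet eigenvalues of every convex domain of diameter $D$ in the hyperbolic space $\HH^n$ satisfy
\[
\lambda_2-\lambda_1\ge c(n)\,D^{-2}\exp\big(-\pi(\cosh\tfrac D2-1)\sqrt{\lambda_1}\,\big),
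\]
and that the rate $\pi(\cosh\frac D2-1)$ is optimal for every $D$ and every $n\ge 2$. Outside a bounded range of $(D,\lambda_1)$, and in particular for all small diameters, the inequality holds with the optimal constant $3\pi^2$ in place of $c(n)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded convex domain of diameter $D$ in the hyperbolic space $\HH^n$, $n\ge2$, and let $\lambda_1<\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$ on $\Omega$ with Dirichlet boundary conditions. This paper determines how small the \emph{fundamental gap} $\lambda_2-\lambda_1$ can be.

For convex domains in $\mathbb R^n$, Andrews and Clutterbuck \cite{AC} proved the sharp bound $\lambda_2-\lambda_1\ge 3\pi^2/D^2$ by refining the log-concavity of the first eigenfunction, due to Brascamp and Lieb \cite{BL}. The same bound holds in $\mathbb S^n$ \cite{SWW,HW,DSW}, where Lu, Seto and Tuerkoen \cite{LST} have recently found a sharp bound in terms of $\lambda_1$ as well.

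In $\HH^2$, log-concavity fails by an example of Shih \cite{Shih}. Bourni, Clutterbuck, Nguyen, Stancu, Wei and Wheeler \cite{B1} used similar domains to show that $\lambda_2-\lambda_1<3\pi^2/D^2$ can occur, and conjectured that this does not happen for small diameters. They later disproved the conjecture \cite{B2}: for every $n$ and $D$, the gap can be arbitrarily small. Khan and Nguyen \cite{KN} found the same phenomenon in variable curvature. Lower bounds are known under additional hypotheses on the boundary, such as an interior rolling ball condition \cite{OSW,RRWW} or horoconvexity \cite{KT}. For large horoconvex domains the gap is of order $D^{-3}$ \cite{NSW,DENW,Park}.

We assume only convexity, and show that the loss relative to the Euclidean bound is governed by the single quantity
\begin{equation}\label{eq:S}
S=\pi\Big(\cosh\frac D2-1\Big)\sqrt{\lambda_1}.
\end{equation}

\begin{theorem}\label{thm:main}
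There are positive constants $c(n)$ and $C(n)$ such that every bounded convex domain in $\HH^n$ satisfies
\begin{equation}\label{eq:main}
\lambda_2-\lambda_1\ge \frac{c(n)}{D^2}\,e^{-S}.
\end{equation}
If $\max\{D,\lambda_1\}\ge C(n)$, which is the case for all sufficiently small $D$, then
\begin{equation}\label{eq:main-sharp}
\lambda_2-\lambda_1\ge \frac{3\pi^2}{D^2}\,e^{-S}.
\end{equation}
\end{theorem}

The exponent is optimal, uniformly in the diameter.

\begin{theorem}\label{thm:examples}
There is a constant $C=C(n)$ with the following property. Given $D>0$ and $\lambda\ge C$ with $S=\pi(\cosh\frac D2-1)\sqrt\lambda\ge C$, there is a convex domain in $\HH^n$ with diameter $D$, first eigenvalue $\lambda_1=\lambda$, and
\[
\lambda_2-\lambda_1\le \frac1{D^2}\exp\Big(-S\big(1-CS^{-2/3}-C\lambda^{-1/3}\big)\Big).
\]
\end{theorem}

Thus, if $\Gamma(D,\lambda)$ denotes the infimum of the gaps of convex domains with diameter $D$ and first eigenvalue $\lambda$, then for every $D>0$
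\[
\lim_{\lambda\to\infty}\frac{\log \Gamma(D,\lambda)}{\sqrt\lambda}=-\pi\Big(\cosh\frac D2-1\Big).
\]
This is the sharp form of the main theorems of \cite{B1,B2}. We also obtain the correct version of the conjecture of \cite{B1} on small diameters.

\begin{corollary}\label{cor:small}
Along any sequence of convex domains in $\HH^n$ with $D^2\sqrt{\lambda_1}\to0$, we have $\liminf D^2(\lambda_2-\lambda_1)\ge3\pi^2$. For every $k>0$, there is a sequence with $D\to0$, $D^2\sqrt{\lambda_1}\to k$ and $\limsup D^2(\lambda_2-\lambda_1)<3\pi^2$.
\end{corollary}

Letting $k\to0$ shows that the constant $3\pi^2$ in \eqref{eq:main-sharp} cannot be increased. Since $\lambda_1$ is at most the first eigenvalue of an inscribed ball, \eqref{eq:main} also bounds the gap in terms of the diameter and the inradius. We do not know whether \eqref{eq:main-sharp} holds in the remaining bounded range of $(D,\lambda_1)$, where we prove only \eqref{eq:main}.

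The form of $S$ has a heuristic explanation. The width of a thin convex domain can grow like $\cosh s$ away from a neck. This produces the potential barrier $V=\lambda_1\cosh^2\frac D2\,\sech^2s$, and $S$ is the tunnelling integral $\int_{-D/2}^{D/2}\sqrt{V-\lambda_1}\,ds$. The main task is to show that no convex domain has a larger barrier. We do this with an integrated form of Korevaar's concavity maximum principle \cite{Kor} in the Klein model, in the spirit of the Brunn--Minkowski inequality for $\lambda_1$ \cite{BL}. The constant $3\pi^2$ comes from adapting the two-point method of \cite{AC} to the same model. The domains in Theorem~\ref{thm:examples} are of the type used in \cite{Shih,B1,B2}; only the sharp estimate for them is new.

The paper is organized as follows. Section~\ref{sec:klein} sets up a two-point operator in the Klein model. In Section~\ref{sec:general} we obtain the exponent $S$ for all diameters. In Section~\ref{sec:small} we obtain the constant $3\pi^2$ for small diameters and prove Theorem~\ref{thm:main}. Section~\ref{sec:examples} proves Theorem~\ref{thm:examples} and Corollary~\ref{cor:small}. Three elementary integrals are computed in the appendix.

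\section{The Klein model and a two-point operator}\label{sec:klein}

Throughout, $c$ and $C$ are positive constants that depend only on $n$, and
\[
\gamma=\lambda_2-\lambda_1,\qquad \nu=\frac{n-1}2,\qquad \sigma=\lambda_1-\nu^2 .
\]
Bounded domains have $\lambda_1>\nu^2$ \cite{McK}, so $\sigma>0$ and $\lambda_1>\frac14$.

\subsection{The equation for the logarithm}
In the Klein model, $\HH^n$ is the unit ball of $\mathbb R^n$ and geodesics are straight segments. Any point may be taken as the origin. The symbols $\nabla$, $\nabla^2$, $|\cdot|$ and the dot product are Euclidean. Put
\[
M(z)=\frac1{1-|z|^2}=\cosh^2\dist(0,z),\qquad Q_z=I-z\otimes z .
\]
We write $Q_z(p,p')=p\cdot Q_zp'$ and $Q_z(p)=Q_z(p,p)$. The inverse metric is $Q/M$, and $M\Delta=Q:\nabla^2-2z\cdot\nabla$. Define
\[
\cL=\operatorname{div}(Q\nabla\,\cdot\,)=Q:\nabla^2-(n+1)\,z\cdot\nabla .
\]
From $Q\nabla\log M=2z$ and $M\Delta\log M=4\nu M+2$, we find that for any positive $C^2$ function $u$, the function $h=\log(M^{\nu/2}u)$ satisfies
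\begin{equation}\label{eq:log}
\cL h+Q(\nabla h)=M\Big(\frac{\Delta u}u+\nu^2\Big)+\nu(\nu+1).
\end{equation}

\subsection{The coordinates along a segment}
For $x\ne y$, set
\begin{gather*}
w=y-x,\qquad e=w/|w|,\qquad z_\theta=(1-\theta)x+\theta y,\\
d=2a=\dist(x,y),\qquad G=\sqrt{M(x)M(y)}.
\end{gather*}
The line through $x$ and $y$ consists of the points $z_\perp+b\xi e$, where $z_\perp\perp e$, $b=\sqrt{1-|z_\perp|^2}$, and $\xi=\tanh s$ with $s$ the hyperbolic arclength. Let $x$ and $y$ correspond to $s_0=\bar s-a$ and $s_1=\bar s+a$, and put $\xi_j=\tanh s_j$ and
\[
P=\cosh s_0\cosh s_1=\cosh^2a+\sinh^2\bar s .
\]
Then $\xi_1-\xi_0=\sinh d/P$ and $1-\xi_0\xi_1=\cosh d/P$. Along the line,
\begin{equation}\label{eq:segment}
M=\frac{\cosh^2s}{b^2},\quad G=\frac P{b^2},\quad b|w|=\frac{\sinh d}G,\quad 1-x\cdot y=\frac{\cosh d}G,\quad \frac{ds}{d\theta}=\frac{M\sinh d}G .
\end{equation}
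For a function $f$, we abbreviate the $\theta$-derivatives of $f(z_\theta)$ by $f_\theta$ and $f_{\theta\theta}$.

\subsection{The two-point operator}
Choose an orthonormal basis $E_1,\dots,E_{n-1}$ of $e^\perp$ with $z_\perp=|z_\perp|E_1$. Along the line we have $Q=\sum_{i=1}^nX_i\otimes X_i$, where
\[
X_1=bE_1-|z_\perp|\,\xi e,\qquad X_i=E_i\quad(1<i<n),\qquad X_n=\sqrt{1-\xi^2}\,e .
\]
Let $V_i=(X_i(x),X_i(y))\in\mathbb R^{2n}$ for $i<n$, and $V_n=(\pm X_n(x),X_n(y))$. For a function $U(x,y)$, define
\[
\cA_\pm U=\sum_{i=1}^n\nabla^2U(V_i,V_i)-(n+1)(x\cdot\nabla_xU+y\cdot\nabla_yU).
\]
This is nonnegative at a local minimum of $U$ and nonpositive at a local maximum. The two signs correspond to the usual parallel and mirror couplings.

\begin{lemma}\label{lem:operator}
Let $\mu_\pm=G/(\cosh d\pm1)$. For $C^2$ functions $f$ and $\Phi$,
\begin{align}
\cA_\pm[f(z_\theta)]&=(\cL f)(z_\theta)-2\mu_\pm\,\theta(1-\theta)f_{\theta\theta},\label{eq:Af}\\
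\cA_\pm[\Phi(d)]&=\big(\sqrt{M(y)}\mp\sqrt{M(x)}\big)^2\,\Phi''(d).\label{eq:Ad}
\end{align}
\end{lemma}

\begin{proof}
For $i<n$, the field $X_i$ is affine along the line, so $V_i$ moves $z_\theta$ with velocity $X_i(z_\theta)$. The vector $V_n$ moves it with velocity $(\pm(1-\theta)\sech s_0+\theta\sech s_1)e$. At $z_\theta$,
\[
1-\xi^2-\big(\pm(1-\theta)\sech s_0+\theta\sech s_1\big)^2=2\theta(1-\theta)\frac{\cosh d\mp1}P=2\mu_\pm\theta(1-\theta)|w|^2 .
\]
This proves \eqref{eq:Af}.

The variations $(x,y)+tV_i$ and $(1+t)(x,y)$ preserve $e$. For $i<n$, the variation along $V_i$ multiplies $\xi_0$ and $\xi_1$ by $1+t^2/(2b^2)+O(t^3)$. Indeed, the factor is $b/\sqrt{b^2-t^2}$ if $i>1$, and it is the same with $b-t|z_\perp|$ in place of $b$ if $i=1$. Writing $M_j=\cosh^2s_j/b^2$, we get $\dot s_j=0$ and $\ddot s_j=M_j\xi_j$ at $t=0$. Along $V_n$ we have $\dot s_0=\pm\sqrt{M_0}$, $\dot s_1=\sqrt{M_1}$ and $\ddot s_j=2M_j\xi_j$. Under the dilation, $\dot s_j=M_j\xi_j$. Since $d=s_1-s_0$ and $(n-1)+2-(n+1)=0$, the terms containing $\Phi'$ cancel, and \eqref{eq:Ad} follows.
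\end{proof}

\section{Estimating the fundamental gap for arbitrary diameters}\label{sec:general}

In this section we prove the following estimate.

\begin{proposition}\label{prop:general}
Every bounded convex domain in $\HH^n$ satisfies
\[
\gamma\ge c\,\beta\,e^{-S},\qquad\text{where }\ \beta=\max\Big\{\frac14,\ \frac{\sqrt{\lambda_1}}{\cosh(D/2)}\Big\}.
\]
\end{proposition}

We first show that a small gap produces two positive supersolutions whose ratio is very large on one part of $\Omega$ and very small on another. We then find a segment joining the two parts along which the ratio cannot vary too much.

\subsection{The two wells}

\begin{lemma}\label{lem:wells}
Let $N>4\gamma$ and $t=N/(4\gamma)$. There are positive functions $g_0,g_1\in C^2(\Omega)$ with $-\Delta g_i\ge(\lambda_1-N)g_i$, such that the disjoint open sets $W_0=\{g_0>tg_1\}$ and $W_1=\{g_1>tg_0\}$ are nonempty and satisfy $\lambda_1(W_i)\le\lambda_1+N$.
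\end{lemma}

\begin{proof}
We work in the hyperbolic $L^2(\Omega)$ with the Dirichlet operator $L=-\Delta-\lambda_1\ge0$. Let $\varphi_0,\varphi_1\ge0$ be the positive and negative parts of a second eigenfunction, each normalized to have norm one. They are orthogonal, and $\langle L\varphi_i,\varphi_i\rangle=\gamma$ in the sense of forms. Put $g_i=N(L+N)^{-1}\varphi_i$. These functions are $C^2$ because $\varphi_i$ is locally Lipschitz. They are positive by the maximum principle, and $(L+N)g_i\ge0$.

We have $\varphi_i-g_i=L(L+N)^{-1}\varphi_i$ and $0\le L(L+N)^{-1}\le L/N$. The Cauchy--Schwarz inequality for this nonnegative operator gives
\[
\langle g_1,\varphi_1\rangle\ge1-\gamma/N\ge\tfrac34,\qquad \langle g_0,\varphi_1\rangle\le\gamma/N .
\]
Hence $\zeta=(g_1-tg_0)_+\in H_0^1(W_1)$ has $\|\zeta\|\ge\langle g_1-tg_0,\varphi_1\rangle\ge\frac12$. Testing the equation for $g_1-tg_0$ with $\zeta$, we obtain
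\[
\langle(L+N)\zeta,\zeta\rangle=N\langle\varphi_1-t\varphi_0,\zeta\rangle\le N\|\zeta\|\le2N\|\zeta\|^2 .
\]
Thus $\lambda_1(W_1)\le\lambda_1+N$. The same argument applies to $W_0$.
\end{proof}

We shrink these sets by a standard averaging of cutoff functions, as in \cite{Lieb}.

\begin{lemma}\label{lem:local}
For every nonempty bounded open set $W\subset\HH^n$ and every $N>0$, there is a smooth connected domain $U\Subset W$ with $\lambda_1(U)\le\lambda_1(W)+N$ and $\diam U\le CN^{-1/2}$.
\end{lemma}

\begin{proof}
Let $\mathcal R$ denote the hyperbolic Rayleigh quotient. Let $\chi(t)=\cos(\pi t/\ell)$ for $|t|\le\ell/2$, and $\chi=0$ elsewhere. Suppose that $\varphi\not\equiv0$ is Lipschitz with compact support, and that the hyperbolic gradient of a smooth function $\rho$ has norm at most $1$ on this support. Integrate the energy and the squared norm of $\varphi\,\chi(\rho-t)$ over $t\in\mathbb R$. The cross term vanishes, so for some $t$
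\[
\mathcal R\big(\varphi\,\chi(\rho-t)\big)\le\mathcal R(\varphi)+\pi^2/\ell^2 .
\]

Start from $\varphi\in C_c^\infty(W)$ with $\mathcal R(\varphi)\le\lambda_1(W)+N/2$, and let $n\pi^2/\ell^2=N/2$. In upper half-space coordinates, apply the above with $\rho=\log x_n$. The new support lies in a slab $e^{-\ell}t_0\le x_n\le t_0$. Then apply it with $\rho=x_j/t_0$ for $j=1,\dots,n-1$. The resulting function has Rayleigh quotient at most $\lambda_1(W)+N$, and its support has diameter at most $(n+2)\ell$. Take a small smooth neighbourhood of the support, and let $U$ be a component with least first eigenvalue.
\end{proof}

\subsection{The choice of the origin}
Fix $N=\beta/3$. If $\gamma\ge N/4$, Proposition~\ref{prop:general} holds, so we assume $\gamma<N/4$ for the rest of the section. The two lemmas give smooth domains $U_i\Subset W_i$ with
\begin{equation}\label{eq:Ui}
\lambda_1(U_i)\le\lambda_1+\tfrac23\beta,\qquad \diam U_i\le\delta:=C\beta^{-1/2}.
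\end{equation}
Note that $\delta$ is bounded in terms of $n$. Choose $(x_0,x_1)\in\overline U_0\times\overline U_1$ at maximal distance $2a_0\le D$, and place the origin of the Klein model at their hyperbolic midpoint. Let $R$ be the largest distance from the origin to a point of $\overline U_0\cup\overline U_1$, and let $H=\cosh R$.

\begin{lemma}\label{lem:origin}
We have $H\le\cosh(D/2)+C/\sqrt{\lambda_1}$. For all $x\in U_0$ and $y\in U_1$, we have $R-2\delta\le a\le R$ and $|\bar s|\le2\delta$.
\end{lemma}

\begin{proof}
Put $r=\sinh^2(\delta/2)$ and $H_0=\cosh(D/2)$. For $z\in\overline U_0\cup\overline U_1$, the hyperbolic median formula gives
\[
\cosh\dist(0,z)=\frac{\cosh\dist(z,x_0)+\cosh\dist(z,x_1)}{2\cosh a_0}\le\cosh a_0+\frac r{\cosh a_0}.
\]
The right side is convex in $\cosh a_0\in[1,H_0]$, so it is at most $\max\{1+r,H_0+r/H_0\}$. This maximum equals $H_0+r/H_0$ if $r\le H_0$, and is at most $H_0+r^2/H_0$ otherwise. The first claim follows from $r+r^2\le C/\beta$ and $\beta H_0\ge\sqrt{\lambda_1}$.

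The triangle inequality gives $R\le a_0+\delta\le a+2\delta$. Also $a+|\bar s|=\max_j|s_j|\le R$, by the first formula in \eqref{eq:segment}.
\end{proof}

\subsection{The estimate along a segment}
Let $F=\frac12\log(g_1/g_0)$.

\begin{lemma}\label{lem:segment}
There are $x\in U_0$ and $y\in U_1$ with $F(y)-F(x)\le\pi(H-1)\sqrt{\lambda_1}+C$.
\end{lemma}

\begin{proof}
Let $h=\log(M^{\nu/2}\sqrt{g_0g_1})$, and let $v_i=\log(M^{\nu/2}\phi_i)$, where $\phi_i>0$ is a first eigenfunction of $U_i$. Averaging \eqref{eq:log} for $g_0$ and $g_1$, and using \eqref{eq:Ui}, we get
\begin{equation}\label{eq:super}
\begin{aligned}
\cL h+Q(\nabla h)+Q(\nabla F)&\le\nu(\nu+1)-(\sigma-\tfrac13\beta)M&&\text{in }\Omega,\\
\cL v_i+Q(\nabla v_i)&\ge\nu(\nu+1)-(\sigma+\tfrac23\beta)M&&\text{in }U_i .
\end{aligned}
\end{equation}
The first line is the supersolution construction of a Hardy weight from \cite{DFP}.

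Write $q=\theta(1-\theta)$, and let $\langle f\rangle=\frac1\pi\int_0^1fq^{-1/2}\,d\theta$ be the average for the arcsine law. We use the truncated arcsine density
\[
m=\frac1{\pi\sqrt q}\cdot\frac q{q+\eps^2},\qquad \eps=\frac1{H\sqrt{\lambda_1}},\qquad \alpha=\int m\theta=\int m(1-\theta).
\]
All integrals in this proof are over $\theta\in[0,1]$. On $U_0\times U_1$, consider
\[
J(x,y)=\int m\,h(z_\theta)-\alpha v_0(x)-\alpha v_1(y).
\]
Since $\Omega$ is convex, the segments stay in a compact subset of $\Omega$, so the integral is bounded. As $v_i\to-\infty$ at $\partial U_i$, the function $J$ has an interior minimum. Let $(x,y)$ be a minimum point.

\emph{The first order conditions.} With $p=\nabla h(z_\theta)$, we have $\alpha\nabla v_0(x)=\int m(1-\theta)p$ and $\alpha\nabla v_1(y)=\int m\theta p$. The key property of the Klein model is the identity
\[
(1-\theta)Q_x+\theta Q_y=Q_{z_\theta}-q\,w\otimes w .
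\]
Together with Jensen's inequality, it gives
\begin{equation}\label{eq:jensen}
\alpha Q_x(\nabla v_0)+\alpha Q_y(\nabla v_1)\le\int mQ_{z_\theta}(p)-\int mq\,h_\theta^2 .
\end{equation}

\emph{The second order condition.} By \eqref{eq:Af}, the inequality $\cA_+J\ge0$ reads
\[
\int m\,(\cL h-2\mu_+q\,h_{\theta\theta})\ge\alpha\cL v_0(x)+\alpha\cL v_1(y).
\]
Let $\widehat M=(1-\theta)M(x)+\theta M(y)$. Substituting \eqref{eq:super} and \eqref{eq:jensen}, we obtain
\[
\int mQ(\nabla F)\le\int m\Big[(\sigma+\tfrac23\beta)\widehat M-(\sigma-\tfrac13\beta)M\Big]-\int mq\,(h_\theta^2+2\mu_+h_{\theta\theta}).
\]
Since $M$ is convex, $M\le\widehat M$. The square bracket is therefore at most the nonnegative function $\sigma(\widehat M-M)+\beta\widehat M$. In the last term we integrate by parts and complete the square. Using $|(mq)'|\le\frac32m$ and \eqref{eq:app}, we get
\[
-\int mq\,(h_\theta^2+2\mu_+h_{\theta\theta})\le\mu_+^2\int\frac{((mq)')^2}{mq}\le\frac94\mu_+^2\Big\langle\frac1{q+\eps^2}\Big\rangle\le\frac{5\mu_+^2}\eps .
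\]
By Lemma~\ref{lem:origin}, $\mu_+\le H^2/(2\cosh^2a)\le C$. As $\widehat M\le H^2$, we conclude that
\begin{equation}\label{eq:energy}
\int mQ(\nabla F)\le\sigma\big(H^2-\langle M\rangle\big)+\beta H^2+C/\eps .
\end{equation}

\emph{The variation of $F$.} By \eqref{eq:segment}, $F_\theta^2\le Q(\nabla F)\,M\sinh^2d/G^2$. Hence, by the Cauchy--Schwarz inequality,
\[
(F(y)-F(x))^2\le\Big(\int mQ(\nabla F)\Big)\,\frac{\pi^2\sinh^2d}{G^2}\,\big\langle(q+\eps^2)M\big\rangle .
\]
Let $Y=\sqrt P/\cosh\bar s$. Then $1\le Y\le\cosh a\le H$, and $Y\ge cH$ by Lemma~\ref{lem:origin}. From \eqref{eq:app} and $P\ge\cosh^2a$,
\begin{gather*}
b^2\langle M\rangle=Y\cosh^2\bar s\ge Y,\qquad \frac{\sinh^2d}{G^2}\langle qM\rangle=b^2\Big(1-\frac1Y\Big),\\
\frac{\sinh^2d}{G^2}\langle M\rangle\le\frac{4b^2\sinh^2a}Y\le Cb^2(H-1).
\end{gather*}
With \eqref{eq:energy} and $b\le1$, these give
\[
(F(y)-F(x))^2\le\pi^2\Big[\sigma(H^2-Y)+\beta H^2+\frac C\eps\Big]\Big[1-\frac1Y+C\eps^2(H-1)\Big].
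\]
The first bracket is at most $C\lambda_1H^2=C\eps^{-2}$. Moreover $1-1/Y\le(H-1)/H$, and
\[
(H^2-Y)(1-1/Y)=H^2+1-Y-H^2/Y\le(H-1)^2 .
\]
Therefore
\[
(F(y)-F(x))^2\le\pi^2\sigma(H-1)^2+\pi^2\beta H(H-1)+C\sqrt{\lambda_1}\,(H-1).
\]
If $\beta=\frac14$, then $\beta H\le\nu^2(H-1)+\frac14$. Otherwise $\beta H\le C\sqrt{\lambda_1}$ by Lemma~\ref{lem:origin}. In both cases, since $\sigma+\nu^2=\lambda_1$, the right side is at most $\pi^2\lambda_1(H-1)^2+C\sqrt{\lambda_1}(H-1)$. Taking square roots proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
We have $F>\frac12\log t$ on $W_1$ and $F<-\frac12\log t$ on $W_0$, where $t=\beta/(12\gamma)$. Lemmas~\ref{lem:segment} and~\ref{lem:origin} give
\[
\log\frac\beta{12\gamma}\le\pi(H-1)\sqrt{\lambda_1}+C\le S+C.\qedhere
\]
\end{proof}

\section{Estimating the fundamental gap for small diameters}\label{sec:small}

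Proposition~\ref{prop:general} implies \eqref{eq:main-sharp} when $\beta D^2$ is large. We now treat small domains for which $D^2\sqrt{\lambda_1}$ is bounded. As in \cite{AC}, we find a modulus of concavity for the logarithm of the first eigenfunction and then deduce a bound on the gap.

\begin{proposition}\label{prop:small}
For every $k\ge1$, there is $D_0=D_0(n,k)>0$ such that \eqref{eq:main-sharp} holds for all convex domains with $D<D_0$ and $D^2\sqrt{\lambda_1}<k$.
\end{proposition}

Take $D_0\le1$ and put the origin in $\Omega$, so that $1\le M\le\cosh^2D$ and $|\bar s|\le D$. Eigenvalues and diameters converge under exhaustion. We may therefore assume that $\Omega$ is smooth and uniformly convex as a subset of $\mathbb R^n$. Let $u_1>0$ be a first eigenfunction and $v=\log(M^{\nu/2}u_1)$. By \eqref{eq:log},
\begin{equation}\label{eq:v}
\cL v+Q(\nabla v)=\nu(\nu+1)-\sigma M .
\end{equation}
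For $x\ne y$, define $T=(\nabla v(y)-\nabla v(x))\cdot w$, $Z=T/\sinh d$, and
\begin{gather*}
\cB=\cA_-+2Q_x(\nabla v(x),\nabla_x)+2Q_y(\nabla v(y),\nabla_y),\\
\omega=\frac{M(x)+M(y)}{2G}=1+\frac{2\sinh^2a\sinh^2\bar s}P .
\end{gather*}
By \eqref{eq:segment}, $Q_y\nabla_yd=-Q_x\nabla_xd=Gw/\sinh d$. Hence \eqref{eq:Ad} gives
\begin{equation}\label{eq:Bd}
\cB[\Phi(d)]=2G(1+\omega)\Phi''+2GZ\Phi'.
\end{equation}

\subsection{The modulus of concavity}

\begin{lemma}\label{lem:contact}
Let $\psi$ be smooth, concave and nonincreasing on $[0,D/2]$. Suppose that $Z\le2\psi(a)$ for all $x\ne y$ in $\Omega$, with equality at some pair. At that pair, with $\psi_-=\max\{-\psi,0\}$,
\begin{equation}\label{eq:contact}
0\le\psi''+2\psi\psi'+2a\psi^2+CD^2\psi_-+2a\lambda_1(1+CD^2).
\end{equation}
\end{lemma}

\begin{proof}
We have $T=[v_\theta]_0^1$. Differentiating \eqref{eq:Af} in $\theta$ and using \eqref{eq:v}, we get
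\[
\cA_-T=-\big[\partial_\theta\, Q(\nabla v)\big]_0^1-\sigma[M_\theta]_0^1+2\mu_-\big(v_{\theta\theta}(0)+v_{\theta\theta}(1)\big).
\]
Let $p_0=\nabla v(x)$, $p_1=\nabla v(y)$, $\hat p=p_1-p_0$ and $z=z_{1/2}$. Then $\nabla_yT=\nabla^2v(y)w+\hat p$ and $\nabla_xT=-\nabla^2v(x)w-\hat p$. When we add $(\cB-\cA_-)T$ to $-[\partial_\theta Q(\nabla v)]_0^1$, the Hessians cancel and we are left with
\begin{align*}
&2Q_y(p_1,\hat p)-2Q_x(p_0,\hat p)+2(y\cdot p_1)(w\cdot p_1)-2(x\cdot p_0)(w\cdot p_0)\\
&\qquad=2|\hat p|^2-2(y\cdot p_1-x\cdot p_0)(x\cdot p_1-y\cdot p_0)\\
&\qquad=2Q_z(\hat p)+\tfrac12\big(w\cdot(p_0+p_1)\big)^2 .
\end{align*}
By \eqref{eq:segment}, $Q_z(\hat p)\ge(X_n(z)\cdot\hat p)^2=(1-|z|^2)G^2Z^2$, and
\[
1-|z|^2=\frac1{4M(x)}+\frac1{4M(y)}+\frac{\cosh d}{2G}\ge\frac{\cosh^2a}G .
\]
Consequently
\begin{equation}\label{eq:BT}
\cB T\ge2GZ^2\cosh^2a+\frac{2G}{\cosh d-1}\big(v_{\theta\theta}(0)+v_{\theta\theta}(1)\big)-\sigma[M_\theta]_0^1 .
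\end{equation}

Put $\Phi(d)=2\psi(d/2)\sinh d$, so that
\[
\Phi'=\psi'\sinh d+2\psi\cosh d,\qquad \Phi''=(\tfrac12\psi''+2\psi)\sinh d+2\psi'\cosh d .
\]
At the given pair, $T-\Phi(d)$ attains its maximum $0$. Its derivative in the direction $(-w,w)$ vanishes, which means that
\[
v_{\theta\theta}(0)+v_{\theta\theta}(1)=2\omega\Phi'\sinh d-2\Phi .
\]
Also $\cB T\le\cB[\Phi(d)]$. Substituting \eqref{eq:Bd} and \eqref{eq:BT}, and dividing by $2G\sinh d$, we find
\[
0\le\frac{1+\omega}2\psi''+2\psi\psi'+2\psi^2\tanh a+\frac{\sinh d}P\psi'-\frac{4\cosh^2a\sinh^2\bar s}P\psi+\frac{\sigma[M_\theta]_0^1}{2G\sinh d}.
\]
Here $\omega\ge1$, $\psi''\le0$, $\psi'\le0$ and $P\ge\cosh^2a$. Finally, $|w|\le\sinh d$ and
\[
M_{\theta\theta}=2M^2|w|^2+8M^3(z_\theta\cdot w)^2\le2|w|^2(1+CD^2),
\]
so the last term is at most $2a\lambda_1(1+CD^2)$. This proves \eqref{eq:contact}.
\end{proof}

Fix $A\in(D/2,D)$, and set $\eps=2D^2$, $\eta=1/(16k)$ and
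\[
\tau(a)=\frac\pi{2A}\tan\frac{\pi a}{2A},\qquad \psi_K(a)=K\sqrt{A^2-a^2}-(1-\eps)\tau(a).
\]
The function $-\tau$ is the Euclidean modulus of \cite{AC}, and the square root accounts for the neck.

\begin{lemma}\label{lem:modulus}
If $D_0$ is small enough in terms of $n$ and $k$, then $Z\le2\psi_{K_0}(a)$ for all $x\ne y$ in $\Omega$, where $K_0=(1-\eta)\sqrt{\lambda_1}$.
\end{lemma}

\begin{proof}
By Hopf's lemma, $e^v$ has nonzero gradient on $\partial\Omega$. Together with uniform convexity, this has two standard consequences (see \cite{Kor,AC}). First, $\nabla^2v$ is negative definite near $\partial\Omega$. It is therefore bounded above on $\Omega$, and $Z\le C_\Omega\, d$. Second, $Z\to-\infty$ when $x$ or $y$ tends to $\partial\Omega$ while $d$ stays bounded away from zero.

In particular, $Z\le2\psi_K$ for large $K$. Let $K\ge K_0$ be minimal with this property, and suppose that $K>K_0$. Then $\sup(Z-2\psi_K)=0$. Since $\psi_K(0)>0$, the supremum is attained at an interior pair $x\ne y$, where \eqref{eq:contact} holds for $\psi=\psi_K$.

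Write $\chi=K\sqrt{A^2-a^2}$. Since $\tau''=2\tau\tau'$,
\[
\psi''+2\psi\psi'=\chi''-2K^2a-2\eps(1-\eps)\tau\tau'-2(1-\eps)(\tau\chi)' .
\]
We have $\chi''\le-K/A\le-Ka/A^2$. We also have $(\tau\chi)'\ge0$, because
\[
\frac{\tau'}\tau=\frac\pi{A\sin(\pi a/A)}\ge\frac1{A-a}\ge-\frac{\chi'}\chi .
\]
From $a\le A^2\tau$ and $\tau'\ge\max\{\tau^2,A^{-2}\}$, we get
\[
a\psi^2\le a\chi^2+a\tau^2\le aK^2A^2+A^2\tau\tau',\qquad \psi_-\le\tau\le A^2\tau\tau' .
\]
For small $D$, the total coefficient of $\tau\tau'$ in \eqref{eq:contact} is thus negative, by the choice of $\eps$. Dropping this term and dividing by $2a$ leaves
\[
K^2(1-A^2)+\frac K{2A^2}\le\lambda_1(1+CD^2).
\]
Since $K\ge(1-\eta)\sqrt{\lambda_1}$ and $A^2\sqrt{\lambda_1}<k$, the left side is at least
\[
\lambda_1\Big(1-2\eta-D^2+\frac1{4k}\Big)=\lambda_1(1+2\eta-D^2).
\]
This is a contradiction for small $D$.
\end{proof}

\subsection{The gap estimate}

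\begin{proof}[Proof of Proposition~\ref{prop:small}]
Consider $\tilde L=-\cL+\nu(\nu+1)-\sigma M$ with Dirichlet conditions. It is self-adjoint for Lebesgue measure on $\Omega$, and by \eqref{eq:log}
\[
\tilde L(M^{\nu/2}u)=M^{1+\nu/2}(-\Delta-\lambda_1)u .
\]
Its first eigenvalue is $0$, with eigenfunction $e^v$. The hyperbolic volume element is $M^{1+\nu}dz$. Testing on $M^{\nu/2}$ times the span of the first two eigenfunctions of $\Omega$, we see that the second eigenvalue $\tilde\gamma$ of $\tilde L$ satisfies $\tilde\gamma\le\gamma\cosh^2D$. Write a second eigenfunction of $\tilde L$ as $fe^v$. Then $f$ is nonconstant, it is bounded by Hopf's lemma, and $\cL f+2Q(\nabla v,\nabla f)=-\tilde\gamma f$. By \eqref{eq:Af} and \eqref{eq:v},
\begin{equation}\label{eq:Bf}
\cB[f(y)-f(x)]=-\tilde\gamma\,(f(y)-f(x)),\qquad \cB[v(x)+v(y)]\ge-2\sigma\cosh^2D .
\end{equation}

Let $K_1=(1-\eta/2)\sqrt{\lambda_1}>K_0$. For $\phi_0>0$ and $0\le a\le A$, define
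\[
B(a)=K_1\int_0^a\sqrt{A^2-s^2}\,ds,\qquad \phi(a)=\phi_0+\int_0^ae^{-2B(s)}\cos\frac{\pi s}{2A}\,ds .
\]
On $[0,D/2]$ we have $\phi'>0$, $\phi''<0$, and
\[
-\phi''-2\psi_{K_0}\phi'=(3-2\eps)\tau\phi'+2(K_1-K_0)\sqrt{A^2-a^2}\,\phi' .
\]
The last term has a positive lower bound that does not depend on $\phi_0$. Since $\phi-\phi_0\le\frac{2A}\pi\sin\frac{\pi a}{2A}$, we also have $\tau\phi'\ge(\frac\pi{2A})^2e^{-2B(A)}(\phi-\phi_0)$. Hence, for small $\phi_0$,
\[
\phi''+2\psi_{K_0}\phi'\le-\Lambda\phi,\qquad \Lambda=(3-2\eps)\Big(\frac\pi{2A}\Big)^2e^{-\pi K_1A^2/2}.
\]
By \eqref{eq:Bd}, Lemma~\ref{lem:modulus} and $G\ge1$, it follows that
\begin{equation}\label{eq:Bphi}
\cB[\phi(a)]=G\Big(\frac{1+\omega}2\phi''+Z\phi'\Big)\le-\Lambda\phi .
\end{equation}

Scale $f$ so that $\sup\,(f(y)-f(x))/\phi(a)=1$. Then $U=f(y)-f(x)-\phi(a)$ has supremum $0$, and $U=-\phi_0$ on the diagonal. For $\delta>0$, the function $U+\delta(v(x)+v(y))$ attains its maximum in $\Omega\times\Omega$. The value of $U$ at the maximum point tends to $0$ as $\delta\to0$, so this point is off the diagonal for small $\delta$. There, by \eqref{eq:Bf} and \eqref{eq:Bphi},
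\[
0\ge(\Lambda-\tilde\gamma)\phi-\tilde\gamma U-2\delta\sigma\cosh^2D .
\]
As $\phi\ge\phi_0$, letting $\delta\to0$ gives $\tilde\gamma\ge\Lambda$. We now let $A\to D/2$ and use $\cosh\frac D2-1\ge D^2/8$ to obtain
\[
\gamma\ge\frac{3\pi^2}{D^2}\exp\Big(-S+\frac{\pi\eta}{16}D^2\sqrt{\lambda_1}-CD^2\Big).
\]
The domain lies in a ball of radius $D_0$, so $\pi\eta\sqrt{\lambda_1}\ge16C$ when $D_0$ is small.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c$ be the constant in Proposition~\ref{prop:general}. If $c\beta D^2\ge3\pi^2$, then \eqref{eq:main-sharp} holds. Otherwise, the definition of $\beta$ gives $D\le C$, and then $D^2\sqrt{\lambda_1}<k$ for some $k=k(n)\ge1$. If $D<D_0(n,k)$, then \eqref{eq:main-sharp} holds by Proposition~\ref{prop:small}. In the remaining case, $D_0\le D\le C$ and $\lambda_1\le k^2/D_0^4$, so $\max\{D,\lambda_1\}$ is bounded in terms of $n$. Here Proposition~\ref{prop:general} gives \eqref{eq:main} with the constant $cD_0^2/4$.
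\end{proof}

\section{The domains with small gaps}\label{sec:examples}

\subsection{The domains and the separation of variables}
Write the metric of $\HH^n$ as $ds^2+\cosh^2s\,g_{\HH^{n-1}}$. For $0<r\le a$, let
\[
\Omega_{a,r}=(-a,a)\times B_r,
\]
where $B_r\subset\HH^{n-1}$ is a ball of radius $r$. For $n=2$, these are symmetric domains of the family in \cite{B1,B2}. In the Klein model, $\Omega_{a,r}$ is the intersection of an ellipsoid with a round cylinder, so it is convex. The distance formula $\cosh d=\cosh s\cosh s'\cosh d'-\sinh s\sinh s'$, where $d'$ is the distance in $\HH^{n-1}$, gives
\begin{equation}\label{eq:diam}
\cosh\frac D2=\cosh a\cosh r .
\end{equation}
Multiplying a first eigenfunction of $B_r$ by $(\cosh s)^{-\nu}\psi(s)$ leads to the problem
\begin{equation}\label{eq:ode}
-\psi''+E\sech^2s\;\psi=(\lambda-\nu^2)\psi,\qquad\psi(\pm a)=0,
\end{equation}
where $E=\lambda_1(B_r)-\nu(\nu-1)>0$. The first eigenvalue of the operator on the left is $\sigma$, and its gap is an upper bound for $\gamma$.

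\subsection{Estimating the gap from above}
As in \cite{B2}, we use an odd multiple of the first eigenfunction as a test function. The choice of the multiplier gives the sharp rate.

\begin{lemma}\label{lem:upper}
If $E>\sigma$, then $\displaystyle\gamma\le\frac{2\sigma\sinh^2a}{\sinh\big(\pi(\sqrt E-\sqrt\sigma)\big)}$.
\end{lemma}

\begin{proof}
Let $\psi>0$ be the first eigenfunction of \eqref{eq:ode}, which is even. Since $\sigma>E\sech^2a$, there is $s_*\in(0,a)$ with $E\sech^2s_*=\sigma$. On $[0,s_*]$, put $p=\sqrt{E\sech^2s-\sigma}$ and $I(s)=\int_0^sp$. Substituting $\sinh s$ as a new variable gives $I_*:=I(s_*)=\frac\pi2(\sqrt E-\sqrt\sigma)$.

The Wronskian $\psi'\cosh I-\psi(\cosh I)'$ vanishes at $0$ and has derivative $-\psi p'\sinh I\ge0$. Thus $\psi/\cosh I$ is nondecreasing on $[0,s_*]$. Let $f$ be the odd function equal to $\tanh I$ on $[0,s_*]$ and to $\tanh I_*$ on $[s_*,a]$. Then
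\[
\int_0^a\psi^2f'^2\le\frac{\psi(s_*)^2}{\cosh^2I_*}\,p(0)\tanh I_*,\qquad \int_0^a\psi^2f^2\ge\frac{a-s_*}3\,\psi(s_*)^2\tanh^2I_*,
\]
where the second bound uses the concavity of $\psi$ on $[s_*,a]$. Let $j=\sqrt{\sigma-E\sech^2a}$. Since $\psi'(s_*)\ge0$ and $\psi''\ge-j^2\psi$, Sturm comparison gives $a-s_*\ge\pi/(2j)$. The test function $f\psi$ therefore yields
\[
\gamma\le\frac{\int\psi^2f'^2}{\int\psi^2f^2}\le\frac{12\,p(0)\,j}{\pi\sinh2I_*}.
\]
Finally, $2p(0)j\le p(0)^2+j^2=E\tanh^2a\le\sigma\sinh^2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}]
Put $\kappa=\cosh\frac D2-1$, and assume that $\lambda$ and $S$ are large in terms of $n$. Let $\sinh^2r_0=\kappa$. For $r\in(0,r_0]$, equation \eqref{eq:diam} determines $a\ge r$. When $r=r_0$, the domain contains a ball of radius $r_0$, so
\[
\lambda_1\le C(1+1/\kappa)=C(1+\pi\sqrt\lambda/S)\le\lambda .
\]
As $r\to0$, we have $\lambda_1\to\infty$. By continuity, we may fix $r$ so that $\lambda_1=\lambda$.

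Since $\sinh^2a\ge\kappa$, the number $\sqrt\lambda\tanh^2a\ge c\min\{S,\sqrt\lambda\}$ is large. Hence $\ell=(\lambda\tanh a)^{-1/3}$ satisfies $\ell\le\tanh a\le\min\{a,1\}$ and $\ell^{-2}\le\lambda^{2/3}$. A sine function on $(a-\ell,a)$ shows that $\sigma\le E\sech^2(a-\ell)+\pi^2/\ell^2$, so
\begin{equation}\label{eq:E}
\sqrt E\ge\cosh(a-\ell)\Big(\sqrt\lambda-\frac C{\ell^2\sqrt\lambda}\Big)\ge\sqrt\lambda\cosh a-C\lambda^{1/6}(\tanh a)^{2/3}\cosh a .
\end{equation}
In particular $E\ge c\lambda$. As $E\le C(1+r^{-2})$, we get $r^2\le C/E\le C/(\lambda\cosh^2a)$. Then \eqref{eq:diam} gives $\cosh a\ge\cosh\frac D2-C/\lambda$. Moreover, $(\tanh a)^{2/3}\cosh a\le C(\kappa^{1/3}+\kappa)$. Thus \eqref{eq:E} implies
\[
\pi(\sqrt E-\sqrt\sigma)\ge S-CS^{1/3}-CS\lambda^{-1/3}\ge1 .
\]
The theorem follows from Lemma~\ref{lem:upper}, because $D^2\sigma\sinh^2a\le8\lambda\kappa^2(\kappa+2)\le CS^3$.
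\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:small}]
If $D^2\sqrt{\lambda_1}\to0$, then $D\to0$ and $S\to0$, so the first claim follows from \eqref{eq:main-sharp}.

For the second, let $a\to0$ and choose $r$ so that $E=k^2/(2a)^4$. Then $r=O(a^2)$ and $D/(2a)\to1$. Since $E\sech^2a\le\sigma\le E+\pi^2/(2a)^2$, we have $D^2\sqrt{\lambda_1}\to k$. Substitute $s=2at$ in \eqref{eq:ode} and multiply by $(2a)^2$. Up to an additive constant, the potential converges uniformly to $-k^2t^2$. Hence $\limsup D^2\gamma$ is at most the Dirichlet gap of $-\partial_t^2-k^2t^2$ on $(-\frac12,\frac12)$.

This gap is less than $3\pi^2$, by the following argument (compare \cite{AB}). It equals $3\pi^2$ for $k=0$, and its derivative in $k^2$ is $-\int t^2(\psi_2^2-\psi_1^2)$, where $\psi_1,\psi_2$ are the normalized eigenfunctions. The derivative is negative because $\psi_2/\psi_1$ is odd and strictly monotone.
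\end{proof}

\section{Appendix}

With the notation of the proof of Lemma~\ref{lem:segment}, we verify that
\begin{equation}\label{eq:app}
\langle M\rangle=\frac GY,\qquad \frac{\sinh^2d}{G^2}\langle qM\rangle=b^2\Big(1-\frac1Y\Big),\qquad \Big\langle\frac1{q+\eps^2}\Big\rangle\le\frac2\eps .
\end{equation}
For a positive affine function $l$ on $[0,1]$, one has $\langle1/l\rangle=(l(0)l(1))^{-1/2}$. Since $(1\pm\xi_0)(1\pm\xi_1)=e^{\pm2\bar s}/P$, it follows that $\langle1/(1\pm\xi)\rangle=\sqrt P\,e^{\mp\bar s}$. Therefore $\langle1/(1-\xi^2)\rangle=\sqrt P\cosh\bar s=P/Y$, which is the first formula. Next,
\[
\frac{\sinh^2d}{b^2G^2}\,qM=\frac{(\xi-\xi_0)(\xi_1-\xi)}{1-\xi^2}=1-\frac{(1-\xi_0)(1-\xi_1)}{2(1-\xi)}-\frac{(1+\xi_0)(1+\xi_1)}{2(1+\xi)},
\]
and the average of the right side is $1-\cosh\bar s/\sqrt P=1-1/Y$. Finally, write $q+\eps^2=(\theta+t)(1+t-\theta)$, where $t>0$ and $t(1+t)=\eps^2$. Partial fractions give $\langle1/(q+\eps^2)\rangle=2/((1+2t)\eps)$.

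\begin{thebibliography}{99}

\bibitem{AC} B. Andrews and J. Clutterbuck, \emph{Proof of the fundamental gap conjecture}, J. Amer. Math. Soc. 24 (2011), 899--916.

\bibitem{AB} M. Ashbaugh and R. Benguria, \emph{Optimal lower bound for the gap between the first two eigenvalues of one-dimensional Schr\"odinger operators with symmetric single-well potentials}, Proc. Amer. Math. Soc. 105 (1989), 419--424.

\bibitem{B1} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei and V.-M. Wheeler, \emph{Explicit fundamental gap estimates for some convex domains in $\mathbb H^2$}, arXiv:1911.12892.

\bibitem{B2} T. Bourni, J. Clutterbuck, X. H. Nguyen, A. Stancu, G. Wei and V.-M. Wheeler, \emph{The vanishing of the fundamental gap of convex domains in $\mathbb H^n$}, Ann. Henri Poincar\'e 23 (2022), 595--614.

\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation}, J. Funct. Anal. 22 (1976), 366--389.

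\bibitem{DENW} X. Dai, J. Ennis, X. H. Nguyen and G. Wei, \emph{A large-diameter fundamental-gap lower bound for horoconvex domains}, arXiv:2606.12745.

\bibitem{DSW} X. Dai, S. Seto and G. Wei, \emph{Fundamental gap estimate for convex domains on sphere -- the case $n=2$}, Comm. Anal. Geom. 29 (2021), 1095--1125.

\bibitem{DFP} B. Devyver, M. Fraas and Y. Pinchover, \emph{Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon}, arXiv:1208.2342.

\bibitem{HW} C. He and G. Wei, \emph{Fundamental gap of convex domains in the spheres} (with an appendix by Q. S. Zhang), Amer. J. Math. 142 (2020), 1161--1191.

\bibitem{KN} G. Khan and X. H. Nguyen, \emph{Negative curvature constricts the fundamental gap of convex domains}, arXiv:2211.06404.

\bibitem{KT} G. Khan and M. Tuerkoen, \emph{Spectral gap estimates on conformally flat manifolds}, arXiv:2404.15645.

\bibitem{Kor} N. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

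\bibitem{Lieb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for the intersection of two domains}, Invent. Math. 74 (1983), 441--448.

\bibitem{LST} Z. Lu, S. Seto and M. Tuerkoen, \emph{A sharp fundamental gap estimate on spheres in terms of the principal eigenvalue}, arXiv:2612.27658.

\bibitem{McK} H. P. McKean, \emph{An upper bound to the spectrum of $\Delta$ on a manifold of negative curvature}, J. Differential Geom. 4 (1970), 359--366.

\bibitem{NSW} X. H. Nguyen, A. Stancu and G. Wei, \emph{The fundamental gap of horoconvex domains in $\mathbb H^n$}, arXiv:2101.10176.

\bibitem{OSW} K. Oden, C.-J. Sung and J. Wang, \emph{Spectral gap estimates on compact manifolds}, Trans. Amer. Math. Soc. 351 (1999), 3533--3548.

\bibitem{Park} S. Park, \emph{Effective angular asymptotics and the sharp $D^{-3}$ horoconvex gap scale}, arXiv:2606.10416.

\bibitem{RRWW} X. Ramos Oliv\'e, C. Rose, L. Wang and G. Wei, \emph{Integral Ricci curvature and the mass gap of Dirichlet Laplacians on domains}, arXiv:2109.11181.

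\bibitem{SWW} S. Seto, L. Wang and G. Wei, \emph{Sharp fundamental gap estimate on convex domains of sphere}, J. Differential Geom. 112 (2019), 347--389.

\bibitem{Shih} Y. Shih, \emph{A counterexample to the convexity property of the first eigenfunction on a convex domain of negative curvature}, Comm. Partial Differential Equations 14 (1989), 867--876.

\end{thebibliography}

\end{document}
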